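\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ED}{\operatorname{ED}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}

\title{The Capacity of the Ordered Composite DNA Channel\\ to Within a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A codeword of the $q$-ary $k$-resolution ordered composite DNA channel is a matrix with $k$ rows and nondecreasing columns, and each row is corrupted separately. Without errors, a column stores about $(q-1)\log k$ bits. Earlier codes for this channel correct a constant number of errors. We determine how much of the rate survives when the number of errors is proportional to the length, up to an additive constant that does not depend on $k$.

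If an adversary may corrupt a fraction $\delta$ of the symbols, the capacity is
$(q-1)\log\min\{k,1/\delta\}+O(1)$
bits per column, uniformly in $k$ and $\delta$. This holds for substitutions, for deletions, and for arbitrary edits. If the rows suffer independent random insertions, deletions and substitutions at fixed rates, the capacity is $(q-1)\log k+O(1)$, however close the deletion probability is to one. The leading term is twice the noiseless one for ordinary composite DNA with $k$ reads. Finally, the largest fraction of worst-case deletions that can be corrected at positive rate does not depend on $k$. It equals one minus the infimum of the Chv\'atal--Sankoff constant over all stationary ergodic $q$-ary sources.
\end{abstract}

\section{Introduction}\label{sec_intro}
The cost of DNA storage is dominated by synthesis. Composite letters \cite{Anavy,Choi} lower this cost by writing a mixture of bases in each synthesis cycle. In the usual model, each read samples these mixtures independently. With $k$ error-free reads over an alphabet of size $q$, a cycle then carries $\frac{q-1}{2}\log k+O(1)$ bits \cite{XieBarron}; see \cite{Kobovich} for numerical work on this channel. Deletions are a serious obstacle to reading mixtures, because they blur neighboring positions \cite{RVV}.

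Dollma, Elishco and Yaakobi \cite{Dollma} proposed an ordered version of the model. The strands form $k$ ordered groups, and in each cycle the groups receive their bases in nondecreasing order. A cycle now carries $(q-1)\log k+O(1)$ bits, provided that no errors occur. They studied codes for $q=2$, and left the capacity under random substitutions as an open problem. Ye, Li, Lan and Ge \cite{Ye} gave bounds for every $q$ and every fixed error pattern. They also constructed codes for one substitution or one deletion in each affected row.

For a fixed number of errors, the redundancy is $O(\log n)$, where $n$ is the code length. Such results therefore do not say whether the advantage of ordering persists at a positive error rate. There is reason for doubt. The information in a column lies in the exact rows at which its value increases, while insertions and deletions shift every row by a different amount. Standard remedies also cost too much. Protecting each row separately takes a number of bits per column that grows linearly in $k$, and reserving a fixed fraction of the columns as markers forfeits that fraction of $(q-1)\log k$.

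\subsection{Our Contributions}
The alphabet size $q\ge2$ is fixed, and rates are measured in bits per column.

\subsubsection{\textbf{Worst-Case Errors}}
Theorem~\ref{thm_worst} shows that the capacity against a fraction $\delta$ of errors is
\[
(q-1)\log\min\{k,1/\delta\}+O(1).
\]
The constant depends only on $q$. The errors may be substitutions, deletions, or arbitrary edits, and the budget may apply to each row or to the whole matrix. Thus a resolution above $1/\delta$ gains only a bounded number of bits, and synchronization errors cost only a bounded number of bits more than substitutions. The main step is a bound on the size of edit balls that is independent of the number of rows.

\subsubsection{\textbf{Random Errors}}
Theorem~\ref{thm_random} shows that independent insertions, deletions and substitutions leave the capacity at $(q-1)\log k+O(1)$. Storing $b$ bits per cycle therefore takes $\Theta(2^{b/(q-1)})$ reads with ordering. Without ordering it takes $\Omega(4^{b/(q-1)})$ reads, even if they are error-free.

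Markers are a standard tool for reading several traces \cite{CGMR,BLS}, and our last decoding step is the classical cumulative-sum estimator of a change point \cite{Page}. The new ingredient is a hierarchy of markers whose own columns carry data, in the rows where they are not needed for synchronization.

\subsubsection{\textbf{The Zero-Rate Threshold}}
The first result is informative when $\delta$ is small. For large $\delta$, the question is whether the capacity is positive at all. Theorem~\ref{thm_threshold} shows that the threshold for deletions is the same for every $k$, and gives a variational formula for it.

For ordinary codes, Kash \emph{et al.} \cite{Kash} bounded this threshold from below by one minus the Chv\'atal--Sankoff constant of the uniform source. We show that their bound becomes exact when it is optimized over ergodic sources. Our achievability proof follows the analysis of concatenated codes by Bukh, Guruswami and H{\aa}stad \cite{BGH}. Our converse sorts words by their local statistics, as do Guruswami, He and Li \cite{GHL}. An analogous characterization for channels without synchronization errors appears in \cite{WBBJ}.

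\vspace{5pt}
Section~\ref{sec_pre} defines the models. Sections~\ref{sec_worst}, \ref{sec_random} and \ref{sec_threshold} prove the three results in the order above. Section~\ref{sec_conclusion} states what is left unresolved.

\section{Preliminary}\label{sec_pre}
Logarithms are binary, and $\e$ is the base of the natural logarithm. We write $[n]=\{1,\ldots,n\}$ and $\Sigma_q=\{0,\ldots,q-1\}$. The substring of $u$ in positions $i,\ldots,j$ is $u[i..j]$. We denote by $\LCS(u,v)$ the length of a longest common subsequence, and by $\ED(u,v)$ the least number of insertions, deletions and substitutions that turn $u$ into $v$.

\subsection{Ordered Composite Sequences}
Let $\Phi_{q,k}$ be the set of nondecreasing columns in $\Sigma_q^k$, and let $Q_{q,k}=|\Phi_{q,k}|=\binom{k+q-1}{q-1}$. Then
\begin{equation}\label{eq_Q}
\frac{k^{q-1}}{(q-1)!}\le Q_{q,k}\le(k+1)^{q-1}.
\end{equation}
A sequence $\bx\in\Phi_{q,k}^n$ is a $k\times n$ matrix with rows $\bx_1\le\cdots\le\bx_k$. The decoder receives each corrupted row together with its index. The rate of a code $\mathcal C\subseteq\Phi_{q,k}^n$ is $\frac1n\log|\mathcal C|$.

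\subsection{Error Models}
\begin{definition}
Let $0<\delta\le1$. A \emph{worst-case model} consists of an error type and a budget. The type is substitutions, deletions, or edits (insertions, deletions and substitutions). The budget is either at most $\delta n$ errors in each row, or at most $\delta kn$ errors in total. The capacity of the model is the limit superior, as $n\to\infty$, of the largest rate of a code that corrects every permitted error pattern.
\end{definition}

These six models include the linear-error versions of the $(e,\ldots,e)$-CECCs, $e$-CECCs, $(e,\ldots,e)$-CDCCs and $e$-CDCCs of \cite{Dollma,Ye}. A code for edits with a total budget works in all six. A code for any of the six corrects either $\delta n$ substitutions in each row or $\delta n$ deletions in each row.

\begin{definition}
A \emph{random channel} $W$ replaces each entry $a$ of the matrix, independently, by a random string $W(a)$ over $\Sigma_q$. It outputs the concatenation of these strings for each row. We call $W$ \emph{admissible} if
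\begin{enumerate}[$(i)$]
\item $|W(a)|\le B$ for some constant $B$, and $\lambda=\E|W(a)|$ is positive and does not depend on $a$;
\item the vectors of expected letter counts of $W(0),\ldots,W(q-1)$ are pairwise distinct.
\end{enumerate}
The capacity $C_{q,k}(W)$ is the supremum of the rates achieved, along a sequence of lengths $n\to\infty$, with vanishing maximal error probability.
\end{definition}

For example, delete each symbol with probability $p_d$. Replace each surviving symbol by a uniformly chosen different letter with probability $p_s$, and insert a uniform letter at each position with probability $p_i$. This channel is admissible whenever $p_d<1$ and $p_s\ne1-1/q$.

\subsection{Probabilistic Tools}
We use Hoeffding's inequality \cite{Hoeffding}: a sum of $m$ independent variables, each confined to an interval of length $L$, exceeds its mean by $t$ or more with probability at most $\e^{-2t^2/(mL^2)}$. The same bound holds for the lower tail.

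Section~\ref{sec_threshold} also uses three facts from ergodic theory \cite{Walters}. The stationary probability measures on $\Sigma_q^{\mathbb Z}$ form a compact metrizable space in the weak topology. Under a stationary measure $\mu$, the substring frequencies of almost every sequence converge to the probabilities of an ergodic measure, which is $\mu$ itself if $\mu$ is ergodic. By Kingman's theorem, if $Z_t$ is a stationary superadditive process with $0\le Z_t\le ct$, then $Z_t/t$ converges almost surely and in $L^1$.

\section{Bounds and Codes for Worst-Case Errors}\label{sec_worst}
\begin{theorem}\label{thm_worst}
Let $q,k\ge2$ and $0<\delta\le1$. In each of the six worst-case models, the capacity $C$ satisfies
\[
-c_q\le C-(q-1)\log\min\{k,1/\delta\}\le(q-1)\log(2q+1),
\]
where $c_q=\log((q-1)!)+(q+3)(q-1)\log\e+32$.
\end{theorem}

\subsection{The Upper Bound}
\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm_worst}]
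We select \emph{anchor} rows of $\bx\in\Phi_{q,k}^n$. Row $1$ is an anchor. Each subsequent anchor is the first later row whose Hamming distance from the preceding anchor exceeds $\delta n/2$. A column increases at most $q-1$ times, so the distances between consecutive anchors sum to at most $(q-1)n$. Hence there are at most $A=\min\{k,2q/\delta\}$ anchors.

Suppose that $\bx$ and $\bz$ have the same anchor indices and agree on those rows. Every row is within distance $\delta n/2$ of the last anchor at or before it. Thus $\bx_r$ and $\bz_r$ differ in at most $\delta n$ positions, for every $r$. Substituting or deleting these positions produces a common output, so a code contains at most one of $\bx$ and $\bz$.

There are at most $2^k$ sets of anchor indices. For each set, \eqref{eq_Q} allows at most $(A+1)^{(q-1)n}$ contents of the anchor rows. Therefore $C\le(q-1)\log(A+1)$. Finally, $A+1\le(2q+1)\min\{k,1/\delta\}$.
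\end{IEEEproof}

\subsection{The Size of Edit Balls}
Describing the edits of each row separately would cost about $\log(1/\delta)$ bits per edit, which is too much. Instead, we describe a row only in the positions where two previously described rows, one on each side of it, disagree.

\begin{lemma}\label{lem_mask}
Let $u\in\Sigma_q^n$, $F\subseteq[n]$ and $0<\theta\le1/2$. Let $\mathcal V\subseteq\Sigma_q^n$ be a set of words that all agree outside $F$. Then
\[
\sum_{v\in\mathcal V}\theta^{2\ED(u,v)}\le\e^{(q+3)\theta|F|}.
\]
\end{lemma}
\begin{IEEEproof}
Write $F=\{p_1<\cdots<p_m\}$. For $v\in\mathcal V$, fix an optimal alignment that produces $v$ from $u$ from left to right. Let $s_t$ be the number of deletions minus the number of insertions performed before $v[p_t]$ is produced, and put $s_0=0$. If $v[p_t]$ is copied from $u$, then $v[p_t]=u[p_t+s_t]$, and we set $y_t=*$. Otherwise we set $y_t=v[p_t]$.

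The pairs $(s_t-s_{t-1},y_t)$, $t\in[m]$, determine $v$. Their weight
\[
\sum_t|s_t-s_{t-1}|+|\{t:y_t\ne*\}|
\]
is at most $2\ED(u,v)$. Summing $\theta^{\text{weight}}$ over all sequences of pairs bounds the sum in the lemma by
\[
\left(\frac{1+\theta}{1-\theta}\,(1+q\theta)\right)^m\le\e^{(q+3)\theta m}.
\]
\end{IEEEproof}

For matrices with $K$ rows, put $d(\bx,\bz)=\sum_{r=1}^K\ED(\bx_r,\bz_r)$. The right-hand side in the next lemma does not depend on $K$.

\begin{lemma}\label{lem_ball}
For all $K,n\ge1$ and every $\bx\in\Phi_{q,K}^n$,
\[
\sum_{\bz\in\Phi_{q,K}^n}16^{-d(\bx,\bz)}\le\e^{(q+3)(q-1)n}.
\]
\end{lemma}
\begin{IEEEproof}
Extend $\bz$ by the rows $\bz_0=0^n$ and $\bz_{K+1}=(q-1)^n$. Choose $J$ with $2^J>K$, and fix $s\in\{0,\ldots,2^J-1\}$. For $r\in[K]$, let $j_s(r)$ be the largest $j\le J$ such that $2^j$ divides $r+s$. We choose the rows of $\bz$ in decreasing order of $j_s$.

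If $j_s(r)=j$, then the rows with indices
\[
r^-=\max\{r-2^j,0\},\qquad r^+=\min\{r+2^j,K+1\}
\]
have already been chosen. Let $F_r$ be the set of positions in which they differ. Since columns are nondecreasing, $\bz_r$ is determined outside $F_r$. For a fixed $j$, the intervals $[r^-,r^+]$ with $j_s(r)=j$ overlap only at their endpoints. Hence each column belongs to at most $q-1$ of the corresponding sets $F_r$, and
\[
\sum_{r:\,j_s(r)=j}|F_r|\le(q-1)n.
\]

Apply Lemma~\ref{lem_mask} with $\theta=2^{-j-1}$ to each of these rows. Whatever the earlier rows are, the sum of
\[
\prod_{r:\,j_s(r)=j}4^{-(j+1)\ED(\bx_r,\bz_r)}
\]
over their choices is at most $\e^{(q+3)(q-1)n2^{-j-1}}$. Multiplying these bounds for $j=0,\ldots,J$ gives
\[
\sum_{\bz}4^{-\sum_r(j_s(r)+1)\ED(\bx_r,\bz_r)}\le\e^{(q+3)(q-1)n}.
\]
Now choose $s$ uniformly. Then $\E j_s(r)=\sum_{t=1}^J2^{-t}<1$ for each $r$. By Jensen's inequality, the expected summand is at least $4^{-2d(\bx,\bz)}$, as required.
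\end{IEEEproof}

\subsection{The Lower Bound}
\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm_worst}]
Let $K=\min\{k,\lceil1/\delta\rceil\}$, so that $\delta K\le2$. By Lemma~\ref{lem_ball}, every ball of radius $8n$ in $(\Phi_{q,K}^n,d)$ has at most $2^{32n}\e^{(q+3)(q-1)n}$ elements. Greedy selection and \eqref{eq_Q} give a code with minimum distance greater than $8n$ and rate at least $(q-1)\log K-c_q$.

Turn its codewords into $k$-row matrices by repeating each row at least $\lfloor k/K\rfloor\ge k/(2K)$ times, with the same multiplicities for all codewords. The columns remain nondecreasing. The new minimum distance exceeds $4kn/K\ge2\delta kn$. Thus the code corrects any $\delta kn$ edits.
\end{IEEEproof}

\section{Constructions for Random Errors}\label{sec_random}
\begin{theorem}\label{thm_random}
For every $q\ge2$ and every admissible $W$, there is a constant $c$ such that, for all $k\ge2$,
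\[
(q-1)\log k-c\le C_{q,k}(W)\le(q-1)\log(k+1).
\]
\end{theorem}

The upper bound follows from \eqref{eq_Q}. Throughout this section, implied constants depend only on $q$ and $W$.

For a function $f:\Sigma_q\to\mathbb R$ and a string $z$, let $f(z)$ be the sum of $f$ over the letters of $z$. By condition $(ii)$, a generic $f$ makes the numbers $m_a=\E f(W(a))$ pairwise distinct. By condition $(i)$, adding a constant to $f$ shifts all of them equally. After such a shift and a rescaling, we may assume that $|f|\le1$ and $m_0=-m_{q-1}<0$. Put
\[
g=\min\Bigl\{m_{q-1},\ \min_{a\ne a'}|m_a-m_{a'}|\Bigr\}>0.
\]
The partial sums of $f$ along a received row tend to fall during a run of $0$'s and to rise during a run of $(q-1)$'s. We synchronize on the resulting valleys.

\subsection{The Codewords}
Let $i_0$ be a sufficiently large constant, and put $b_i=\lceil2^{3i/4}\rceil$. We first divide the columns into nested intervals, called \emph{nodes}.

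A node of level $i_0-1$ consists of $2^{i_0-1}$ \emph{data} columns, which also have level $i_0-1$. For $i\ge i_0$, a node of level $i$ consists of a marker, two nodes of level $i-1$, and another marker, in this order. Each of these two markers consists of $b_i$ \emph{low} columns followed by $b_i$ \emph{high} columns. The markers and their columns have level $i$. The \emph{edge} of a marker is the index of its last low column.

The length of a node of level $i$ satisfies $\ell_i=2\ell_{i-1}+4b_i$. Thus $2^i\le\ell_i\le2^{i+1}$ when $i_0$ is large. The whole codeword is a node of level $N$, so $n=\ell_N$, and we let $N\to\infty$ with $k$ fixed. For $i\ge i_0$, the fraction of columns of level $i$ is at most $4b_i2^{-i}\le8\cdot2^{-i/4}$. Consequently,
\begin{equation}\label{eq_level}
\text{the average level of a column is }O(1).
\end{equation}

Put $h_i=\lfloor k/(q4^{i+1})\rfloor$, and let $I$ be the least $i$ with $h_i=0$. If $I\le i_0$, then $k=O(1)$ and there is nothing to prove. We assume that $I>i_0$ and $N>2I$.

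\begin{construction}\label{con_random}
At levels $i\ge I$, the low columns are constantly $0$ and the high columns are constantly $q-1$. The other columns form groups, which we process in the order
\[
H_{I-1},\ldots,H_{i_0},\ D,\ L_{i_0},\ldots,L_{I-1}.
\]
Here $H_i$ and $L_i$ contain the high and low columns of level $i$, and $D$ contains the data columns.

Consider a group of level $i$, and suppose that it has $c$ columns in each node of level $i+1$. Allocate to it the next $c(q-1)$ \emph{bands}, each consisting of $h_i$ consecutive rows. Index these bands lexicographically by $(p,a)\in[c]\times\{0,\ldots,q-2\}$. In band $(p,a)$, the $p$-th column of the group in each node of level $i+1$ is \emph{active}.

An active column equals $a$ in the first $T$ rows of the band and $a+1$ in the remaining rows. Each active column has its own parameter $T\in\{0,\ldots,h_i-1\}$. A column equals $0$ before its first active band and $q-1$ after its last one.
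\end{construction}

A node of level $i+1$ has at most $2\ell_i\le2^{i+2}$ columns of level $i$. Hence the bands occupy at most $\sum_{i\ge1}(q-1)2^{i+2}h_i\le k$ rows, and the construction defines an element of $\Phi_{q,k}^n$. Call a marker of level $j$ \emph{intact} in a row if it reads $0^{b_j}(q-1)^{b_j}$ there. In every band of a group of level $i$, the following properties hold.
\begin{enumerate}[(P1)]
\item All markers of level greater than $i$ are intact. Their high columns have already been raised, and their low columns have not.
\item Each node of level $i+1$ has exactly one active column, and it lies between the edges of the node's two markers. No entry of the band outside the active columns depends on the parameters.
\end{enumerate}

Let $\mathcal T$ be the set of vectors of all parameters $T$. For every $i$, we have $\log\max\{h_i,1\}\ge\log k-2i-3-\log q$. Together with \eqref{eq_level}, this gives
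\begin{equation}\label{eq_params}
\frac1n\log|\mathcal T|\ge(q-1)\log k-O(1).
\end{equation}

\subsection{Locating the Markers}
Fix a row $u$, and let $y$ be its output. Let $P(j)$ be the total length of the strings that replace $u[1],\ldots,u[j]$, and put $S(t)=f(y[1..t])$. The \emph{valley} of an intact marker of level $i$ with edge $e$ is the first minimizer $\tau$ of $S$ on $[P(e-b_i),P(e+b_i)]$.

Put $w_i=\lambda b_i/11$, so that $w_i\le w_{i+1}\le2w_i$. A node of level $i$ with intact markers is \emph{good} in this row if
\begin{enumerate}[(G1)]
\item $|P(j')-P(j)-\lambda(j'-j)|\le w_i$ whenever the columns $j+1,\ldots,j'$ lie in the node;
\item $|\tau-P(e)|\le w_i$ for each of its two markers.
\end{enumerate}

\begin{lemma}\label{lem_good}
If $i_0$ is large enough, a node of level $i\ge i_0$ with intact markers fails to be good with probability at most $\e^{-2^{i/3}}$.
\end{lemma}
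\begin{IEEEproof}
By Hoeffding's inequality and a union bound, (G1) fails with probability at most
\[
2\ell_i^2\e^{-2w_i^2/(B^2\ell_i)}=\e^{-\Omega(2^{i/2})}.
\]
Suppose that $\tau>P(e)+w_i$. Choose $j\le b_i$ with $P(e+j)\le\tau\le P(e+j)+B$. Then $j>w_i/B-1$. Since $S(\tau)\le S(P(e))$, we also have $S(P(e+j))-S(P(e))\le B$. The left-hand side is a sum of $j$ independent terms in $[-B,B]$, each with mean $m_{q-1}\ge g$. Hoeffding's inequality and a union bound over $j$ show that this event has probability $\e^{-\Omega(w_i)}$. The case $\tau<P(e)-w_i$ is symmetric.
\end{IEEEproof}

The decoder searches for valleys from the top level downward. Consider a marker with edge $e$ in a node of level $i$. Let $e_0$ be the edge of the parent's left marker, and let $\hat\tau_0,\hat\tau_1$ be the parent's estimated valleys. For the root, use $e_0=\hat\tau_0=0$ and $\hat\tau_1=|y|$. The decoder returns the first minimizer of $S$ among the integers $t$ such that
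\begin{equation}\label{eq_window}
\hat\tau_0\le t\le\hat\tau_1,\qquad|t-\hat\tau_0-\lambda(e-e_0)|\le3w_{i+1}.
\end{equation}
If there is no such integer, it returns $\hat\tau_0$.

\begin{lemma}\label{lem_search}
Suppose that a node and its parent are good, and that the parent's valleys were found correctly. Then both valleys of the node are found correctly. The same conclusion holds for a good root.
\end{lemma}
\begin{IEEEproof}
By (G1) and (G2) for the parent, the predicted position $\hat\tau_0+\lambda(e-e_0)$ is within $2w_{i+1}$ of $P(e)$. For the root, this follows from its own property (G1). The true valley is within $w_i$ of $P(e)$ and lies between the parent's valleys. It therefore satisfies \eqref{eq_window}.

Every $t$ satisfying \eqref{eq_window} is within $5w_{i+1}\le10w_i=\lambda b_i-w_i$ of $P(e)$. By (G1) for the node, such a $t$ lies in $[P(e-b_i),P(e+b_i)]$. Hence the first minimizer in the search window is the valley.
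\end{IEEEproof}

\subsection{Decoding the Parameters}
Fix a band $(p,a)$ of a group of level $i$, and a node of level $i+1$. Write $\ell=\ell_{i+1}$, and let $e<e'$ be the edges of the node. In a row $u$ of the band, let $\tau,\tau'$ be the corresponding valleys, and put $Z=S(\tau')-S(\tau)$. Then $|Z|\le B\ell$.

By (P1), both markers are intact. Therefore $S(\tau)-S(P(e))$ and $S(\tau')-S(P(e'))$ have the same distribution, and
\begin{equation}\label{eq_mean}
\E Z=\sum_{e<j\le e'}m_{u[j]}.
\end{equation}
By (P2), the decoder knows every term of this sum except the one from the active column. Let $\kappa$ be the value of the sum when that term is replaced by $(m_a+m_{a+1})/2$.

In the $r$-th row of the band, the decoder evaluates $Z$ at its estimated valleys and truncates the result to $[-B\ell,B\ell]$. Call this value $\hat Z_r$, and put
\[
Y_r=\operatorname{sign}(m_{a+1}-m_a)\,(\hat Z_r-\kappa).
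\]
The estimate $\hat T$ is the first $t\in\{0,\ldots,h_i-1\}$ that minimizes $Y_1+\cdots+Y_t$.

Define the \emph{cost} of an integer $\Delta$ to be $2+2\log(1+|\Delta|)$. The cost of a vector is the sum of the costs of its entries.

\begin{lemma}\label{lem_cost}
There is a constant $\Gamma$, independent of $k$, such that the vector of estimation errors $\hat T-T$ has cost at most $\Gamma n$ with probability $1-o(1)$. The $o(1)$ term tends to zero as $N\to\infty$, uniformly over $\mathcal T$.
\end{lemma}
\begin{IEEEproof}
Put $N'=\lceil N/2\rceil$. Since $N'>I$, markers of level at least $N'$ are intact in all rows. By Lemma~\ref{lem_good}, all nodes of these levels are good in all rows, except with probability at most $k2^N\e^{-2^{N'/3}}=o(1)$. By Lemma~\ref{lem_search}, it thus suffices to analyze the decoder that is given the true valleys at level $N'$. For this decoder, the first condition in \eqref{eq_window} ensures that the estimates in a node of level $N'$ depend only on the channel noise in that node.

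Consider one parameter $T$ of level $i$. In each row of its band, Lemmas~\ref{lem_good} and \ref{lem_search} give
\[
\Pr[\hat Z_r\ne Z]\le\sum_{j>i}\e^{-2^{j/3}}.
\]
If $i_0$ is large, then $2B\ell$ times this bound is at most $g/4$. By \eqref{eq_mean}, it follows that
\[
\E Y_r\le-g/4\quad(r\le T),\qquad\E Y_r\ge g/4\quad(r>T).
\]
The $Y_r$ come from different rows and are independent. Each lies in an interval of length $2B\ell$.

For $D\ge1$, the event $\hat T=T+D$ implies $Y_{T+1}+\cdots+Y_{T+D}\le0$. The event $\hat T=T-D$ implies $Y_{T-D+1}+\cdots+Y_T\ge0$. Hoeffding's inequality yields
\[
\Pr[|\hat T-T|=D]\le2\e^{-Dg^2/(32B^2\ell^2)}.
\]
Hence $\E|\hat T-T|=O(\ell^4)$. By Jensen's inequality, the expected cost of this error is $O(i)$. By \eqref{eq_level}, the expected total cost is at most $(\Gamma-1)n$ for some constant $\Gamma$.

The total cost is a sum of $2^{N-N'}$ independent terms, one for each node of level $N'$. Each term is $O(\ell_{N'}\log k)$. For fixed $k$ the variance is therefore $o(n^2)$, and Chebyshev's inequality completes the proof.
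\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm_random}]
We have $\sum_{\Delta\in\mathbb Z}\frac14(1+|\Delta|)^{-2}<1$. Thus, in any fixed dimension, at most $2^{\Gamma n}$ integer vectors have cost at most $\Gamma n$. The ball of this cost around a point of $\mathcal T$ meets at most $2^{2\Gamma n}$ such balls.

Greedily choose at least $|\mathcal T|2^{-2\Gamma n}$ parameter vectors whose balls are disjoint, and encode them by Construction~\ref{con_random}. By Lemma~\ref{lem_cost}, the estimated vector lies in the correct ball with probability $1-o(1)$. By \eqref{eq_params}, the rate is at least $(q-1)\log k-O(1)$.
\end{IEEEproof}

\section{The Zero-Rate Threshold for Deletions}\label{sec_threshold}
Let $\mu$ be a stationary ergodic measure on $\Sigma_q^{\mathbb Z}$, and let $X,Y$ be independent with law $\mu$. The function $G(a,b)=\E\LCS(X[1..a],Y[1..b])$ is symmetric and superadditive. The \emph{Chv\'atal--Sankoff constant} of $\mu$ is
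\[
\gamma(\mu)=\lim_{n\to\infty}\frac{G(n,n)}n=\sup_n\frac{G(n,n)}n.
\]
In particular,
\begin{equation}\label{eq_span}
2G(a,b)\le G(a+b,a+b)\le\gamma(\mu)(a+b).
\end{equation}
Let $\gamma_q^*$ be the infimum of $\gamma(\mu)$ over all such $\mu$.

\begin{theorem}\label{thm_threshold}
Let $q\ge2$ and $k\ge1$. For either budget, the capacity against a fraction $\delta$ of worst-case deletions is positive if $\delta<1-\gamma_q^*$, and zero if $\delta>1-\gamma_q^*$.
\end{theorem}

\subsection{Sorting Words by Their Statistics}
A word is \emph{$(\mu,t)$-typical} if its length is at least $t$ and every string of length at most $t$ occurs in it with a frequency that differs from its $\mu$-probability by less than $1/t$.

\begin{lemma}\label{lem_typical}
For every ergodic $\mu$ and every $\varepsilon>0$, there is a $t$ such that any two $(\mu,t)$-typical words $u,v$ of the same length $\ell$ satisfy $\LCS(u,v)\ge(\gamma(\mu)-\varepsilon)\ell$.
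\end{lemma}
\begin{IEEEproof}
Fix $m$ with $G(m,m)\ge(\gamma(\mu)-\varepsilon/2)m$. Choose $s\in\{0,\ldots,D-1\}$ and $i\in\{0,\ldots,\ell-D-m\}$ uniformly and independently, and put
\[
U=u[i+1..i+m],\qquad V=v[i+s+1..i+s+m].
\]
Let $t\to\infty$ and then $D\to\infty$. The law of $U$ tends to that of $X[1..m]$. Given $i$, the law of $V$ is the empirical distribution of $D$ consecutive substrings of $v$. By typicality and the ergodic theorem, this conditional law tends in probability to the law of $Y[1..m]$.

Since $U$ is determined by $i$, the joint law of $(U,V)$ tends to the product law. The convergence is uniform over typical $u$ and $v$. We can therefore fix $D$ so that $\E\LCS(U,V)\ge(\gamma(\mu)-3\varepsilon/4)m$ for all large $t$.

Now fix the best value of $s$ and the best residue of $i$ modulo $m$. The corresponding substrings are disjoint in each word and occur in the same order. Concatenating their common subsequences gives length at least $(\gamma(\mu)-3\varepsilon/4)(\ell-D-m)$. This suffices when $t$ is large.
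\end{IEEEproof}

\begin{lemma}\label{lem_partition}
Let $\varepsilon>0$. For all large $n$, the set $\Sigma_q^n$ can be partitioned into at most $2^{2\varepsilon n}$ classes so that any two words $u,v$ in the same class satisfy $\LCS(u,v)\ge(\gamma_q^*-3\varepsilon)n$.
\end{lemma}
\begin{IEEEproof}
For each ergodic $\mu$, take $t(\mu)$ from Lemma~\ref{lem_typical}. Let $O_\mu$ be the open set of stationary measures whose probabilities differ from those of $\mu$ by less than $1/t(\mu)$ on all strings of length at most $t(\mu)$. By separability, countably many sets $O_{\mu_1},O_{\mu_2},\ldots$ cover the ergodic measures. Call a word \emph{$j$-typical} if it is $(\mu_j,t(\mu_j))$-typical.

Let $\nu$ be any stationary measure. For $\nu$-almost every $X$, the limiting frequencies lie in some $O_{\mu_j}$. For that $j$, the prefix $X[1..m]$ is $j$-typical for all large $m$. Hence we can choose first $s$ and then $m\ge\varepsilon^{-1}\log(s+1)$ so that
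\begin{equation}\label{eq_cover}
\nu\{X[1..m]\text{ is }j\text{-typical for some }j\le s\}>1-\varepsilon.
\end{equation}
For fixed $(s,m)$, this is an open condition on $\nu$. By compactness, one finite list of pairs $(s,m)$ serves all stationary measures.

Given $u\in\Sigma_q^n$, apply \eqref{eq_cover} to the uniform measure on the shifts of the periodic extension of $u$. At least $(1-\varepsilon)n-m$ of the length-$m$ substrings of $u$ are $j$-typical for some $j\le s$. At least a fraction $1/m$ of them start in one residue class modulo $m$.

Record $(s,m)$ and this residue. For each length-$m$ substring starting in the residue class, also record the least $j\le s$ for which it is $j$-typical, or $0$ if there is none. There are $O(2^{\varepsilon n})$ possible records, and they define the classes. For two words with the same record, Lemma~\ref{lem_typical} applies to every pair of corresponding substrings with a nonzero label. Thus
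\[
\LCS(u,v)\ge(\gamma_q^*-\varepsilon)\bigl((1-\varepsilon)n-m\bigr),
\]
which proves the lemma.
\end{IEEEproof}

\subsection{Codes from an Ergodic Source}
\begin{lemma}\label{lem_source}
Let $\mu$ be ergodic, put $\gamma=\gamma(\mu)$, and let $\varepsilon>0$ satisfy $\gamma+4\varepsilon<1$. There is an $m$ such that, for every $N$, some $\lfloor2^{N/2}\rfloor$ words in $\Sigma_q^{Nm}$ have pairwise $\LCS$ at most $(\gamma+4\varepsilon)Nm$.
\end{lemma}
\begin{IEEEproof}
Call a pair of words of length $m$ \emph{bad} if they have respective substrings $u,v$ with
\[
\LCS(u,v)>\gamma(|u|+|v|)/2+\varepsilon m.
\]
For positive integers $a,b$, Kingman's theorem shows that $\LCS(X[1..at],Y[1..bt])/t$ converges almost surely and in $L^1$. Shifting either $X$ or $Y$ by one position changes the $\LCS$ by at most one. By ergodicity, the limit is therefore constant, and by \eqref{eq_span} it is at most $\gamma(a+b)/2$.

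Take $m=\lceil4/\varepsilon\rceil t$. Enlarging two substrings so that their endpoints lie on the grid of spacing $t$ adds at most $4t\le\varepsilon m$ to their total length. The number of pairs of grid intervals does not depend on $t$. Hence the probability that $(X[1..m],Y[1..m])$ is bad tends to zero as $t\to\infty$. Fix $m$ so that it is at most $8^{-1/\varepsilon}$.

Form two random words, each from $N$ independent blocks distributed as $X[1..m]$. A \emph{chain} is a sequence of pairs of blocks that is strictly increasing in both words. There are at most $4^N$ chains, and the pairs in a chain are independent. Thus, except with probability $4^N8^{-N}=2^{-N}$, every chain of bad pairs has fewer than $\varepsilon N$ members.

In this event, split a common subsequence into at most $2N-1$ pieces, according to the pair of blocks being matched. Take a maximal chain among the bad pairs that occur. Every bad pair that occurs shares a block with this chain, so these pairs account for at most $2\varepsilon Nm$ matches. The other pieces span disjoint substrings of each word, so they account for at most $\gamma Nm+2\varepsilon Nm$ matches.

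Finally, draw $\lfloor2^{N/2}\rfloor$ such words independently. The expected number of pairs that violate the required bound is at most $1/2$. Some outcome therefore has no such pair.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm_threshold}]
Suppose that $\delta<1-\gamma_q^*$. Lemma~\ref{lem_source} gives $q$-ary codes of positive rate with pairwise $\LCS$ less than $(1-\delta)n$. Write the same codeword in all $k$ rows. Under either budget, some row suffers at most $\delta n$ deletions, and this row identifies the codeword.

Now suppose that $\delta>1-\gamma_q^*$, and choose $\varepsilon>0$ with $\gamma_q^*-3\varepsilon>1-\delta$. Classify each matrix by the classes of its $k$ rows in Lemma~\ref{lem_partition}. Two matrices of the same class have a common output after at most $\delta n$ deletions in each row. Every code thus has at most $2^{2k\varepsilon n}$ codewords. Letting $\varepsilon\to0$ shows that the capacity is zero.
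\end{IEEEproof}

The case $k=1$ is the ordinary deletion channel. Its threshold is at least $1-2/(q+\sqrt q)$ by \cite{BGH}, and is strictly less than $1-1/q$ by \cite{GHL}. These bounds now extend to every resolution.

\begin{corollary}
For every $q\ge2$, the zero-rate threshold for deletions in the ordered composite channel is the same for all $k$. It lies in $[\,1-2/(q+\sqrt q),\ 1-1/q)$.
\end{corollary}

\section{Conclusion}\label{sec_conclusion}
We determined the capacity of the ordered composite DNA channel up to an additive constant, for worst-case errors and for random errors. Random synchronization errors preserve the full leading term $(q-1)\log k$. Worst-case errors preserve it up to a resolution of order $1/\delta$. No resolution raises the fraction of deletions that can be corrected at positive rate.

The results have several limits. The additive constants are large and have not been optimized, so Theorems~\ref{thm_worst} and \ref{thm_random} do not give accurate values for small $k$. The outer codes are chosen greedily, and we do not provide efficient encoders. Theorem~\ref{thm_threshold} characterizes the threshold but does not evaluate $\gamma_q^*$. Our arguments also leave untouched the $\log\log n$ gap in \cite{Ye} for one deletion in every row. A natural next question is whether ordinary composite DNA, with $k$ reads, also loses only a bounded number of bits per cycle to random deletions.

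\end{document}
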